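# Tight bounds between the sizes of the Lyndon and Lempel–Ziv factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a word with $\sigma$ distinct letters and $m$ distinct Lyndon factors. Let $z$ and $z_{\rm no}$ be the sizes of its overlapping and non-overlapping Lempel–Ziv factorizations. It was known that $m<2z_{\rm no}$ and $m<4z$. We prove
$$m\le\min\{z+z_{\rm no}-\sigma,\ 3z-2\sigma\},$$
and show that this is optimal up to an absolute additive constant over the whole range of parameters. In particular, $\sup m/z=3$ and $\sup m/z_{\rm no}=2$, already for binary words.

## 1. Introduction

Every nonempty word over an ordered alphabet has a unique *Lyndon factorization* $s=f_1^{e_1}\cdots f_m^{e_m}$, where $f_1>\dots>f_m$ are Lyndon words and all $e_i\ge1$ [1]. Its size is $m=m(s)$.

The *Lempel–Ziv (LZ) factorization* is built greedily from left to right. Each phrase is either the first occurrence of a letter or the longest prefix of the remaining text that has an earlier occurrence. We write $z(s)$ for the number of phrases when that occurrence may overlap the phrase, and $z_{\rm no}(s)$ when it may not. If $s$ has $\sigma$ distinct letters, then $\sigma\le z\le z_{\rm no}$.

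### Previous results

To our knowledge, the best previous bounds are these.

* Kärkkäinen, Kempa, Nakashima, Puglisi and Shur [2] proved $m<2z_{\rm no}$. They also constructed words with $m=z_{\rm no}+\Theta(\sqrt{z_{\rm no}})$.
* Urabe, Nakashima, Inenaga, Bannai and Takeda [4] proved $m<4z$.

These results leave the asymptotic worst-case ratio between 1 and 2 for $m/z_{\rm no}$, and between 1 and 4 for $m/z$.

### New results

We improve both upper bounds and match them from below.

**Theorem 1.** Every nonempty word with $\sigma$ distinct letters satisfies
$$m\le z+z_{\rm no}-\sigma\qquad\text{and}\qquad m\le 3z-2\sigma .$$

The first inequality strengthens the main theorem of [2], since $z\le z_{\rm no}$. The second lowers the constant of [4] from 4 to 3.

**Theorem 2.** For all integers $p,q\ge0$ there is a binary word $s_{p,q}$ with
$$m=6p+3q+2,\qquad z\le 3p+q+4,\qquad z_{\rm no}\le 3p+2q+6 .$$

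Thus $s_{p,0}$ satisfies $m\ge2z_{\rm no}-10$, and $s_{0,q}$ satisfies $m\ge3z-10$. So the two worst-case ratios are exactly 2 and 3. More generally, the two theorems determine the joint extremal function up to an additive constant.

**Corollary 3.** For integers $2\le\sigma\le x\le y$, let $M(\sigma,x,y)$ be the maximum of $m$ over words with exactly $\sigma$ distinct letters, $z\le x$ and $z_{\rm no}\le y$. Put $U=\min\{x+y-\sigma,\ 3x-2\sigma\}$. Then
$$U-12\le M(\sigma,x,y)\le U .$$

The idea of finding phrase boundaries in leftmost occurrences of products of Lyndon runs comes from [2]. Lemma 4 below is from that paper, and Lemma 5(a) is a form of its "tandem domain" argument. We replace the recursive decomposition into domains used there by a direct charging argument, which treats both LZ variants at once.

## 2. Preliminaries

Positions start at 0, and $s[i,j)$ denotes $s[i]\cdots s[j-1]$. We use $<$ for lexicographic order. We write $u\ll v$ if $u<v$ and $u$ is not a prefix of $v$. The relation $\ll$ is transitive, and $u\ll v$ implies $wuu'\ll wvv'$ for all words $w,u',v'$.

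A *Lyndon word* is a nonempty word smaller than all its nonempty proper suffixes. We use two standard facts [3, Chapter 5].

* **(L1)** If $v$ is a nonempty proper suffix of a Lyndon word $w$, then $w\ll v$. In particular, $w$ is *unbordered*: no nonempty proper suffix of $w$ is a prefix of $w$.
* **(L2)** If $u<v$ are Lyndon words, then $uv$ is a Lyndon word.

A *parse* of $s$ is a factorization into nonempty phrases in which every phrase of length at least 2 has a *source*, that is, an occurrence starting further left. The parse is *non-overlapping* if each source can be chosen entirely to the left of its phrase.

The numbers $z$ and $z_{\rm no}$ are the minimum sizes of a parse and of a non-overlapping parse. Indeed, a nonempty suffix of an admissible phrase is admissible. By induction, the first $i$ greedy phrases therefore reach at least as far as the first $i$ phrases of any parse of the same kind.

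The *cuts* of a parse are the right endpoints $j$ of its phrases $s[i,j)$. There are as many cuts as phrases. The following is immediate.

* **(C)** If $s[i,j)$ is the leftmost occurrence of a word of length at least 2, then every parse has a cut in the open interval $(i,j)$.

The words $F_i=f_i^{e_i}$ are the *Lyndon runs* of $s$. Let $\pi_i$ be the starting position of the $i$-th run, and put $\pi_{m+1}=n=|s|$.

**Lemma 4** ([2]). Let $V=F_i\cdots F_l$ with $i\le l$. The leftmost occurrence of $V$ in $s$ starts at $\pi_k$ for some $k\le i$. Moreover, $V$ is a prefix of $f_j$ whenever $k\le j<i$.

*Proof.* We first show that if $f$ is Lyndon and $g_1,\dots,g_r$ are nonempty words smaller than $f$, then $g_1\cdots g_r<f$. This is clear if $r=1$ or $g_1\ll f$. Otherwise $f=g_1v$ for a nonempty proper suffix $v$, and $g_2\cdots g_r<f<v$ by induction, which gives the claim. Hence $V<f_j$ for all $j<i$.

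Suppose the leftmost occurrence of $V$ starts before $\pi_i$, inside a copy of $f_k$ with $k<i$. Let $v$ be the suffix of this copy that starts at the same position. Since $v\ge f_k>V$, the word $v$ is not a prefix of $V$. So $V$ is a prefix of $v$.

For $k\le j<i$ we have $V<f_j\le f_k\le v$, which forces $V$ to be a prefix of $f_j$. Taking $j=k$ shows that the leftmost occurrence starts at $\pi_k$. ∎

## 3. The upper bound

### 3.1 Towers

A *tower of height $c\ge1$ at position $\pi$* is a sequence of words $Z_1,\dots,Z_c$ such that:

1. $|Z_1|\ge2$, and the leftmost occurrence of $Z_1$ in $s$ starts at $\pi$;
2. for $2\le j\le c$ we have $Z_j=Y_jZ_{j-1}$, where $Y_j$ is unbordered and has $Z_{j-1}$ as a prefix;
3. $Z_c$ occurs at $\pi$.

**Lemma 5.** For such a tower, the open interval $(\pi,\pi+|Z_c|)$ contains

(a) at least $c$ cuts of every non-overlapping parse;

(b) at least $c-1$ cuts of every parse.

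*Proof.* Shift coordinates so that $\pi=0$; earlier positions become negative. Each $Z_j$ is a prefix of $Z_c$ and begins with $Z_1$. Its leftmost occurrence therefore starts at 0.

(a) By (C) there is a cut in $(0,|Z_1|)$. It suffices to find a cut in $[\,|Z_{j-1}|,|Z_j|\,)$ for each $j\ge2$.

Suppose there is none. Then one phrase starts before position $|Z_{j-1}|$ and has right endpoint at least $|Z_j|$. This phrase contains the occurrence of $Z_{j-1}$ at position $|Y_j|\ge|Z_{j-1}|$. Its source lies entirely to its left, so it contains an occurrence of $Z_{j-1}$ with right endpoint less than $|Z_{j-1}|$. That occurrence starts at a negative position, a contradiction.

(b) Put $d_j=|Z_j|-|Z_1|$, so that $d_1=0$ and $d_j=d_{j-1}+|Y_j|$. Since $Z_1$ is a suffix of $Z_j$, it occurs at $d_j$. We claim that $s[d_{j-1},d_j)$ is a leftmost occurrence for each $j\ge2$. By (C), this gives $c-1$ distinct cuts.

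Suppose the same word also occurs $\delta\ge1$ positions to the left. It has length $|Y_j|\ge|Z_1|$, so it begins with $Z_1$. Since $Z_1$ does not occur at a negative position,
$$\delta\le d_{j-1}<|Z_{j-1}|\le|Y_j| .$$
Hence the interval $[\,|Y_j|,|Y_j|+\delta)$ lies inside $[d_{j-1},d_j)$, and
$$s[\,|Y_j|-\delta,|Y_j|\,)=s[\,|Y_j|,|Y_j|+\delta)=s[0,\delta).$$
The last equality holds because $Z_{j-1}$ occurs both at 0 and at $|Y_j|$. So $Y_j=s[0,|Y_j|)$ has a border of length $\delta$, a contradiction. ∎

### 3.2 Charging runs to towers

Let $\Gamma$ and $\Gamma_{\rm no}$ be the cut sets of the overlapping and non-overlapping LZ factorizations. Call an index $i\in\{1,\dots,m\}$ *marked* if $\Gamma$ meets $(\pi_i,\pi_{i+1}]$. The indices $1$ and $m$ are marked, because $1,n\in\Gamma$.

For $t<m$, let $t^+$ be the smallest marked index greater than $t$, and put $m^+=m+1$. Define
$$W_t=F_t\cdots F_{t^+-1}=s[\pi_t,\pi_{t^+}).$$
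If $t$ is unmarked, then $\Gamma$ does not meet $(\pi_t,\pi_{t^+}]$. So $W_t$ and the letter after it lie in one phrase. Together with Lemma 4, this gives:

$$t\text{ unmarked}\ \Longrightarrow\ W_t\text{ has an occurrence starting before }\pi_t,\text{ and is a prefix of }f_{t-1}. \tag{1}$$

Let $D=\{t: 1\le t<m,\ t+1\text{ is unmarked}\}$. Then $|D|$ is the number of unmarked indices. For $t\in D$,

$$W_t=f_t^{e_t}W_{t+1},\quad\text{where }W_{t+1}\text{ is a nonempty prefix of }f_t. \tag{2}$$

*Charge* each $t\in D$ to the index $k\le t$ for which the leftmost occurrence of $W_t$ starts at $\pi_k$. By Lemma 4, either $k=t$ or $W_t$ is a prefix of $f_k$. In both cases $W_t$ is a prefix of $W_k$. Hence $W_k$ has no occurrence starting before $\pi_k$, and $k$ is marked by (1).

Let $c_k$ be the number of indices charged to $k$. Then

$$m=\sum_{k\text{ marked}}(1+c_k). \tag{3}$$

**Lemma 6.** If $c_k\ge1$, there is a tower of height $c_k$ at $\pi_k$ whose words are all prefixes of $W_k$.

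*Proof.* Let $t_1>\dots>t_c\ge k$ be the indices charged to $k$. Put $Z_1=W_{t_1}$. Its leftmost occurrence starts at $\pi_k$, and $|Z_1|\ge2$ by (2). For $j\ge2$, put $Y_j=f_{t_j}$ and $Z_j=Y_jZ_{j-1}$. Each $Y_j$ is unbordered by (L1).

For $j\ge2$, the word $W_{t_{j-1}}$ is a prefix of $W_{t_j+1}$. This is trivial if $t_{j-1}=t_j+1$. Otherwise $k\le t_j+1<t_{j-1}$, and Lemma 4 shows that $W_{t_{j-1}}$ is a prefix of $f_{t_j+1}$.

We now show by induction that $Z_j$ is a prefix of $W_{t_j}$. The case $j=1$ is the definition. For $j\ge2$, each word in the list
$$Z_{j-1},\quad W_{t_{j-1}},\quad W_{t_j+1},\quad Y_j$$
is a prefix of the next, by the induction hypothesis, the preceding paragraph and (2). So both $Y_j$ and $W_{t_j+1}$ begin with $Z_{j-1}$. By (2), $W_{t_j}$ is a positive power of $Y_j$ followed by $W_{t_j+1}$. It therefore begins with $Y_jZ_{j-1}=Z_j$.

Finally, every $W_{t_j}$ is a prefix of $W_k$. All the conditions for a tower hold. ∎

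### 3.3 Proof of Theorem 1

The intervals $I_k=(\pi_k,\pi_{k^+}]$, for marked $k$, partition $(0,n]$. Put
$$\mu_k=|\Gamma\cap I_k|\ge1,\qquad \nu_k=|\Gamma_{\rm no}\cap I_k| .$$
Lemmas 5 and 6 give

$$c_k\le\nu_k\qquad\text{and}\qquad c_k\le\mu_k+1. \tag{4}$$

With (3), this already proves $m\le z+z_{\rm no}$ and $m\le3z$.

To obtain the terms involving $\sigma$, let $E$ consist of $n$ and all positions $g>0$ at which a letter occurs for the first time. Then $|E|=\sigma$. The first occurrence of a letter is a phrase by itself in every parse. Hence $E\subseteq\Gamma\cap\Gamma_{\rm no}$, and

$$g\in E\setminus\{n\}\ \Longrightarrow\ g+1\in\Gamma. \tag{5}$$

Put $\varphi_k=|E\cap I_k|\le\mu_k$. We claim that, for every marked $k$,

$$1+c_k\le\mu_k+\nu_k-\varphi_k\qquad\text{and}\qquad 1+c_k\le3\mu_k-2\varphi_k. \tag{6}$$

Summing (6) over marked $k$ proves the theorem.

If $\varphi_k\le\mu_k-1$, then (6) follows from (4). So assume $\varphi_k=\mu_k$, meaning that $\Gamma\cap I_k\subseteq E$. We must show that $c_k\le\nu_k-1$ and $c_k\le\mu_k-1$.

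The set $\Gamma\cap I_k$ lies in $(\pi_k,\pi_{k+1}]$, because the indices strictly between $k$ and $k^+$ are unmarked. Let $g$ be its least element. Repeated use of (5) gives
$$\Gamma\cap I_k=\{g,g+1,\dots,\pi_{k+1}\}\subseteq E .$$
By (5) again, either $k=m$ or $k+1$ is marked. Thus $k^+=k+1$ and $W_k=F_k$.

The right endpoint $\pi_{k+1}$ of $I_k$ belongs to $\Gamma_{\rm no}$. The cuts supplied by Lemmas 5(a) and 6 lie strictly before it. Hence $c_k\le\nu_k-1$.

The inequality $c_k\le\mu_k-1$ is trivial if $c_k=0$. Otherwise, take the tower from Lemma 6. By (C),
$$g<\pi_k+|Z_1|\le\pi_{k+1},$$
so $\mu_k\ge2$. If $c_k\ge2$, the occurrence of $Z_1$ at $\pi_k+|Y_2|$ lies inside $s[g,\pi_{k+1})$. This is impossible, since every letter there occurs for the first time. Thus $c_k=1\le\mu_k-1$. This proves (6). ∎

## 4. The lower bound

We work over $\{a<b\}$. For a word $X$ beginning with $a$, let $\overline X$ be $X$ with its first letter deleted. Write $X\sqsubset Y$ if $Xa$ is a prefix of $Y$. This relation is transitive and implies $X<Y$.

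The word $s_{p,q}$ will have the form $TW$ and is built in steps of two kinds. A *short* step adds two Lyndon factors to $T$, using one overlapping phrase or two non-overlapping phrases. A *long* step adds five Lyndon factors using three non-overlapping phrases. Every step also adds one Lyndon factor to $W$, while all of $W$ costs only one phrase at the end.

**Lemma 7.** Let $H<Q$ be Lyndon words. Let $X_1,\dots,X_r$, with $r\ge1$, be Lyndon words that begin with $Q$. Then $HX_1\cdots X_r$ is Lyndon, and $HX_1\cdots X_r\ll Q$.

*Proof.* By (L2) and (L1), $HQ\ll Q$. Hence $HX_1\cdots X_i\ll Q$ for all $i\ge1$. In particular, $HX_1\cdots X_i<X_{i+1}$ for $1\le i<r$. Also $H<Q\le X_1$. Now apply (L2) repeatedly. ∎

### 4.1 States and steps

A *state* consists of words $T,W$ and Lyndon words $H,Q,A$ beginning with $a$, such that:

* **(S1)** $H\sqsubset Q\sqsubset A$;
* **(S2)** $\overline H$ and $\overline A$ are suffixes of $T$;
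* **(S3)** every factor in the Lyndon factorization of $T$ is greater than $A$;
* **(S4)** $W$ is a proper prefix of $H$, possibly empty.

A *full state* has, in addition, Lyndon words $P,B,C$ such that:

* **(S5)** $Q\sqsubset P\sqsubset B\sqsubset A$;
* **(S6)** $Q$ is a prefix of $C$, and $CA\ll P$;
* **(S7)** $\overline B$ and $\overline C$ are suffixes of $T$.

The **short step** applies to any state and sets
$$T'=TAQ,\quad W'=HW,\quad H'=HQ,\quad Q'=HA,\quad A'=HAQ .$$

The **long step** applies to a full state and sets
$$T'=TABPCAQ,\quad W'=HW,\quad H'=HQ,\quad Q'=HP,$$
$$P'=HA,\quad B'=HAQ,\quad A'=HABPCAQ,\quad C'=HPCAQ .$$

We put $m(\varepsilon)=0$ for the empty word $\varepsilon$.

**Lemma 8.** A short step produces a state, and a long step produces a full state. The steps change the sizes as follows.

| step | $m(T')-m(T)$ | $m(W')-m(W)$ | $z(T'a)-z(Ta)$ | $z_{\rm no}(T'a)-z_{\rm no}(Ta)$ |
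|---|---|---|---|---|
| short | $2$ | $1$ | $\le1$ | $\le2$ |
| long | $5$ | $1$ | $\le3$ | $\le3$ |

*Proof.* **Both steps.** By Lemma 7, the words $H',Q',A'$, and in a long step also $P',B',C'$, are Lyndon and smaller than $Q$. They all begin with $a$.

Since $W$ is a proper prefix of $H$, and hence of $Q$, the word $HW$ is a proper prefix of $HQ$. So (S4) is preserved. If $W$ is nonempty, its first and largest Lyndon factor is a proper prefix of $H$. Thus all Lyndon factors of $W$ are smaller than $H$, and $m(HW)=m(W)+1$.

**Short step.** We have $HQ\sqsubset HA\sqsubset HAQ$, which is (S1) for the new state.

By (S2), $\overline{A'}=\overline HAQ$ is a suffix of $T'$. Both $\overline H$ and $\overline A$ are suffixes of $T$, and $\overline H$ is shorter, so $A$ ends with $\overline H$. Hence $\overline{H'}=\overline HQ$ is also a suffix of $T'$. This gives (S2).

By (S3) and $A>Q$, the Lyndon factorization of $T'$ is that of $T$ followed by the two new factors $A,Q$. Since $Q>A'$, (S3) is preserved.

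For the parses, note that $T'a=Ta\cdot\overline AQa$. The word $\overline A$ is a suffix of $T$, and $Qa$ is a prefix of $A$. So $\overline AQa$ also occurs at position $|T|-|\overline A|$, and can be appended as one phrase.

For a non-overlapping parse, append the two phrases $\overline Aa$ and $\overline Qa$. The first is a suffix of $Ta$. The second occurs within the copy of $A$ that precedes it.

**Long step.** We have
$$HQ\sqsubset HP\sqsubset HA\sqsubset HAQ\sqsubset HABPCAQ,$$
where the last relation uses $Q\sqsubset B$. This gives (S1) and (S5).

Clearly $Q'=HP$ is a prefix of $C'$. Write $A=PR$. From $CA\ll P$ we get $CA\ll A$, and $A\ll R$ by (L1). Hence $HPCA\ll HPR=P'$. Since $C'$ begins with $HPCA$, we obtain $C'A'\ll P'$. This gives (S6).

The words $\overline H,\overline A,\overline B,\overline C$ are suffixes of $T$, and $\overline H$ is the shortest of them. Therefore each of $T,B,C,A$ ends with $\overline H$. It follows, in the same order, that
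$$\overline{A'}=\overline HABPCAQ,\quad \overline{C'}=\overline HPCAQ,\quad \overline{B'}=\overline HAQ,\quad \overline{H'}=\overline HQ$$
are suffixes of $T'=TABPCAQ$. This gives (S2) and (S7).

Since $C<CA<P<A$, the word $CA$ is Lyndon by (L2). Moreover,
$$A>B>P>CA>Q>A'.$$
So the Lyndon factorization of $T'$ is that of $T$ followed by the five new factors $A,B,P,CA,Q$, and (S3) is preserved.

Finally,
$$T'a=Ta\cdot(\overline Aa)\cdot(\overline BPa)\cdot(\overline CAQa).$$
Each of the three bracketed words has a source entirely to its left:

* $\overline Aa$ is a suffix of $Ta$.
* $\overline BPa$ occurs in $TA$, because $T$ ends with $\overline B$ and $P\sqsubset A$.
* $\overline CAQa$ occurs in $TAB$, because $T$ ends with $\overline C$ and $Q\sqsubset B$.

These three phrases extend any parse of $Ta$, of either kind. ∎

### 4.2 Proof of Theorem 2

Start with
$$T=b(ab)^4,\quad W=\varepsilon,\quad H=a,\quad Q=C=aab,$$
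$$P=a(ab)^2,\quad B=a(ab)^3,\quad A=a(ab)^4 .$$
This is a full state. The words $a(ab)^j$ are Lyndon by Lemma 7. The Lyndon factors of $T$ are $b$ and $ab$, both greater than $A$. The word $CA$ begins with $aabaa$, so $CA\ll aabab=P$. The other conditions are immediate.

Initially $m(T)=2$. The parses
$$Ta=b\cdot a\cdot(ba)^4=b\cdot a\cdot ba\cdot baba\cdot ba$$
show that $z(Ta)\le3$ and $z_{\rm no}(Ta)\le5$.

Perform $p$ long steps followed by $q$ short steps, and let $s_{p,q}=TW$ for the final state. The Lyndon factors of $T$ are greater than $A$, and those of $W$ are smaller than $H<A$. By Lemma 8,
$$m(s_{p,q})=m(T)+m(W)=(2+5p+2q)+(p+q)=6p+3q+2 .$$

Lemma 8 also gives $z(Ta)\le3p+q+3$ and $z_{\rm no}(Ta)\le3p+2q+5$. If $|W|\le1$, then $s_{p,q}$ is a prefix of $Ta$ and needs no further phrase. Otherwise $s_{p,q}=Ta\cdot\overline W$. Here $\overline W$ is a prefix of $\overline H$, which occurs in $T$, so one more non-overlapping phrase suffices. ∎

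### 4.3 Proof of Corollary 3

The upper bound is Theorem 1.

For the lower bound, first let $\sigma=2$. If $x\le5$, then $U\le11$ and the word $ba$ suffices. Otherwise put
$$X=\min\{x-4,\ y-6\},\qquad Y=\min\{y-6,\ 2X\},$$
so that $0\le X\le Y\le2X$. Take $q=Y-X$ and $p=\lfloor(2X-Y)/3\rfloor$. Then $3p+q\le X$ and $3p+2q\le Y$, so $s_{p,q}$ has $z\le x$ and $z_{\rm no}\le y$. Also
$$m(s_{p,q})\ge2(2X-Y-2)+3(Y-X)+2=X+Y-2 .$$

If $Y=y-6$, then $X\ge x-6$ gives $m\ge x+y-14\ge U-12$. Otherwise $Y=2X<y-6$. Then $X=x-4$, and $m\ge3x-14\ge U-10$.

For $\sigma>2$, take the binary word for the parameters $x-\sigma+2$ and $y-\sigma+2$. Prepend $\sigma-2$ new letters, all greater than $b$, in decreasing order. Each of $m$, $z$, $z_{\rm no}$ and $U$ increases by exactly $\sigma-2$. ∎

## 5. Remarks

**Phrases with a trailing letter.** In another common LZ variant, each phrase is a possibly empty, possibly overlapping copy followed by one arbitrary letter. Let $z^*\le z$ be the minimum number of such phrases. Our proof also gives $m\le3z^*-2$.

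To see this, define the marking from the cuts of an optimal parse of this kind. A substring $s[i,j)$ with no cut in $(i,j]$ has an earlier occurrence, so (1)–(3) and Lemma 6 still hold. The proof of Lemma 5(b) gives a cut in each $(d_{j-1},d_j]$. Hence $1+c_k\le\mu_k+2\le3\mu_k$ for every marked $k$. Nothing is charged to $k=m$, so that term is $1\le3\mu_m-2$. Summing proves the bound. The words $s_{0,q}$ show that the constant 3 is optimal here too.

**Short words with ratio tending to 2.** The lengths of the words $s_{p,q}$ grow exponentially with $p+q$. The non-overlapping ratio 2 is also approached by words of quadratic length.

For even $N$, let $v_j=(ab)^ja$ and $s=av_Nv_{N-1}\cdots v_1$. The Lyndon factors of $s$ are $a(ab)^j$ for $j=N,\dots,0$, so $m=N+1$. Repeated doubling parses the prefix $av_Nv_{N-1}$ into $O(\log N)$ non-overlapping phrases. Every later pair $v_jv_{j-1}$ occurs inside this prefix. Thus $z_{\rm no}\le N/2+O(\log N)$.

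**What remains open.** We have not determined the exact additive constant in Corollary 3.
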